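\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dens}{\mathsf{e}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Projective Surfaces without Weyl Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every projective structure on a surface is represented near each point by a Weyl connection. On the two-sphere the equation for such a connection is elliptic, has positive index, and has only unobstructed solutions, and it has been an open question whether a global solution always exists. The answer is negative. On the disc, and hence on every surface, there is a non-empty open set of projective structures for which Mettler's energy, which measures the failure of a conformal structure to solve the equation, is bounded below by a positive constant. On the sphere these structures admit no extremal conformal structure. There is also a smooth limit of Riemannian projective structures on the sphere that contains no Weyl connection. The obstruction is a subsurface of negative Euler characteristic, bounded by closed geodesics, whose interior carries a compatible complete metric with conical ends.
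\end{abstract}

\maketitle

\section{Introduction}
A \textbf{projective structure} on a surface is an equivalence class, $\p$, of torsion-free affine connections having the same unparameterized geodesics. A \textbf{Weyl connection} is a torsion-free connection preserving a Riemannian conformal structure, and $\p$ is \textbf{Weyl metrizable} if it contains one. In local coordinates the geodesics of $\p$ are the solutions of an equation
\begin{equation}\label{ode}
y'' = F(x,y,y'), \qquad F(x,y,s) = f_{0} + f_{1}s + f_{2}s^{2} + f_{3}s^{3},
\end{equation}
where the $f_{j}$ are functions of $(x,y)$. A conformal structure is determined by the slope, $\zeta$, of one of its two complex null directions, and it is preserved by a connection in $\p$ exactly when
\begin{equation}\label{burgers}
\zeta_{x} + \zeta\zeta_{y} = F(x,y,\zeta), \qquad \im \zeta > 0.
\end{equation}
That is, the null directions have to be geodesic (see Lemma \ref{locallemma}).

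The question whether $\p$ contains a Levi-Civita connection goes back to R. Liouville. It leads to an overdetermined system, whose local obstructions were found by R. Bryant, M. Dunajski, and M. Eastwood, \cite{BDE}. In contrast, \eqref{burgers} is determined and elliptic, and T. Mettler proved in \cite{Mettler-Weyl} that every projective surface is locally Weyl metrizable. The remaining problem is global. On a closed oriented surface, $\Sigma$, the linearization of \eqref{burgers} has real index $5\chi(\Sigma)$, so that in genus at least two solutions are not to be expected. In that case there is at most one, \cite{Mettler-rigidity}, and Mettler and G. Paternain, \cite{Mettler-Paternain}, showed that a properly convex projective structure has one only if it is hyperbolic.

On the sphere the evidence points the other way. The solutions for the standard structure correspond to the smooth conics without real points in $\com P^{2}$, \cite{Mettler-Weyl}. Every solution, for any projective structure, belongs to a complex five-dimensional family of solutions, \cite{Mettler-rigidity}, and survives small deformations of the structure. This raises the question whether every projective structure on $S^{2}$ is Weyl metrizable. A positive answer would be a uniformization theorem, saying that up to diffeomorphism every such structure is described by a vector field on the round sphere. In \cite{Mettler-extremal} Mettler introduced a variational approach to the global problem. He defined a non-negative energy, $\E(\p,[g])$, that vanishes exactly on the solutions of \eqref{burgers}, and called its critical points extremal conformal structures. (See \cite{Mettler-metrics} for a variational problem for metrics.) One can then ask whether on the sphere the infimum, $\delta(\p)$, of the energy is always zero, and whether an extremal conformal structure always exists. To the author's knowledge these questions have remained open, and no projective structure on a simply connected surface was known to lack a Weyl connection.

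Here all three questions are answered in the negative. Theorem \ref{disctheorem} gives a non-empty open set of projective structures on the disc for which the energy has a positive lower bound, uniform over all conformal structures. It follows that any projective structure on any surface can be modified in an arbitrarily small disc so that $\delta$ becomes as large as desired and remains so under perturbation. In particular there are examples on the plane with polynomial coefficients. Theorem \ref{spheretheorem} describes the situation on the sphere. There the Weyl metrizable structures form an open set that is neither closed nor dense, the vanishing of $\delta(\p)$ does not imply Weyl metrizability, and a structure that is not Weyl metrizable has no extremal conformal structure.

The obstruction arises as follows. Two distinct solutions of \eqref{burgers} agree only at isolated points, each of which counts positively. This positivity underlies the uniqueness theorem of \cite{Mettler-rigidity}. On the other hand, the geodesics of a flat cone extend smoothly across a circle at infinity, although its conformal structure does not. This is an elementary instance of projective compactness in the sense of A. \v{C}ap and A. R. Gover, \cite{Cap-Gover}. A pair of pants with three conical ends therefore compactifies to a projective surface with boundary, $P$, which can be placed inside a disc. A conformal structure that is smooth across $\partial P$ agrees with that of the pants at $2\chi(P) = -2$ points, counted with signs, so it cannot be a solution.

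This argument alone says nothing about nearby projective structures or about approximate solutions. The main step is Proposition \ref{rigidity}, which uses a logarithmic cutoff to show that approximate solutions for nearby structures must converge in measure to the conformal structure of the pants. No a priori bound on their degeneration is needed. Two overlapping pairs of pants then make incompatible demands.

\section{Weyl Metrizability}
\subsection{Definitions and Notation}
Surfaces, connections, and conformal structures are smooth. The projective structures on a surface, $\Sigma$, form an affine space, on which the functions $f_{j}$ of \eqref{ode} are local affine coordinates. In particular they can be patched by partitions of unity. This space is given the topology of $C^{\infty}$ convergence on compact sets. The projective structure containing $\nabla$ is written $[\nabla]$, and the Levi-Civita connection of a metric $g$ is written $\nabla^{g}$.

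For $\nabla \in \p$ there is a unique decomposition
\begin{equation}\label{decomposition}
\nabla_{X}Y - \nabla^{g}_{X}Y = \gamma(X)Y + \gamma(Y)X + g(X,Y)V + A(X,Y),
\end{equation}
in which $\gamma$ is a one-form, $V$ is a vector field, and the tensor $g(A(\cdot,\cdot),\cdot)$ is completely symmetric and trace free. Changing $\nabla$ within $\p$, or $g$ within its conformal class $[g]$, alters only $\gamma$ and $V$. The Weyl connections of $[g]$ are those for which $A = 0$ and $g(V,\cdot) = -\gamma$. Since $\gamma$ can be changed arbitrarily within $\p$, the class $\p$ contains a Weyl connection of $[g]$ if and only if $A = 0$.

In two dimensions the density $\dens(\p,[g]) = |A|_{g}^{2}\vol_{g}$ is unchanged when $g$ is rescaled. Up to normalization the following functional is that of \cite{Mettler-extremal}.

\begin{definition}
The \textbf{energy} of $[g]$ on a subset $B \subset \Sigma$ is $\E(\p,[g];B) = \int_{B}\dens(\p,[g])$. When $B = \Sigma$ it is omitted from the notation, and
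\begin{equation*}
\delta(\p) = \inf_{[g]}\E(\p,[g]) \in [0,\infty].
\end{equation*}
On a closed surface, a critical point of $\E(\p,\cdot)$ is an \textbf{extremal conformal structure} for $\p$.
\end{definition}

A Weyl metrizable structure has $\delta(\p) = 0$. A sequence of conformal structures is said to \textbf{converge in measure} on an open set if, as a sequence of sections of the bundle of conformal structures, it converges in measure on each compact subset. A continuous limit in this sense is unique.

\subsection{Local Description of the Energy}
Let $(x,y)$ be positively oriented coordinates on an oriented surface. A conformal structure has a unique representative of the form $g = |dy - \zeta\,dx|^{2}$ with $\im\zeta > 0$. The function $\zeta$ is its \textbf{slope}. The null vector $\partial_{x} + \zeta\partial_{y}$ spans the bundle $T^{0,1}$ of the complex structure determined by $[g]$. Tensors are extended complex linearly.

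\begin{lemma}\label{locallemma}
If $N$ is a nowhere vanishing complex vector field with $g(N,N) = 0$, and $\nabla \in \p$, then
\begin{equation}\label{nullformula}
\dens(\p,[g]) = \frac{2\,|g(N,\nabla_{N}N)|^{2}}{g(N,\bar{N})^{3}}\vol_{g}.
\end{equation}
In coordinates,
\begin{equation}\label{slopeformula}
\dens(\p,[g]) = \frac{|\tau|^{2}}{4(\im\zeta)^{3}}\,dx\,dy, \qquad \tau = \zeta_{x} + \zeta\zeta_{y} - F(x,y,\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Because $g(N,N) = 0$, also $g(N,\nabla^{g}_{N}N) = 0$, and \eqref{decomposition} gives $g(N,\nabla_{N}N) = g(N,A(N,N))$. Hence the right side of \eqref{nullformula} is unchanged when $N$ is rescaled or conjugated, and one may take $N = e_{1} + ie_{2}$ for an orthonormal frame. If $A_{111} = a$ and $A_{112} = b$, then $|A|^{2} = 4(a^{2}+b^{2})$, $g(N,A(N,N)) = 4(a+ib)$, and $g(N,\bar{N}) = 2$. This proves \eqref{nullformula}.

For $N = \partial_{x} + \zeta\partial_{y}$ one has $\nabla_{N}N \equiv \tau\partial_{y}$ modulo $N$. For $g = |dy - \zeta\,dx|^{2}$ one has $g(N,\partial_{y}) = i\im\zeta$, $g(N,\bar{N}) = 2(\im\zeta)^{2}$, and $\vol_{g} = \im\zeta\,dx\,dy$. Substituting these in \eqref{nullformula} gives \eqref{slopeformula}.
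\end{proof}

\subsection{Comparison with a Weyl Structure}
Let $S$ be an oriented surface with a conformal structure $[h]$ and a Weyl connection $D$ of $[h]$. Let $z$ be a local holomorphic coordinate for $[h]$. Any other conformal structure has a representative $g = |dz - \mu\,d\bar{z}|^{2}$ with $|\mu| < 1$, for which $\partial_{\bar{z}} + \mu\partial_{z}$ is null. The \textbf{Beltrami coefficient} $\mu$ represents a section, denoted by the same letter, of the Hermitian line bundle $L = \operatorname{Hom}(T^{0,1},T^{1,0}) \simeq (T^{1,0})^{\otimes 2}$, where the types are those of $[h]$.

There is a complex one-form $\theta$ with $D\partial_{z} = \theta\otimes\partial_{z}$. The induced connection on $L$ is
\begin{equation*}
D\mu = d\mu + 2i(\im\theta)\mu,
\end{equation*}
and it is unitary. The real two-form $\Omega = 2\,d\im\theta$ is globally defined, and it vanishes wherever $D$ is flat. The orientation is used to identify two-forms with densities.

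\begin{lemma}\label{pointwiselemma}
At every point where $|\mu| \leq 1/2$,
\begin{equation*}
i\,D\mu\wedge\overline{D\mu} \geq \tfrac{1}{3}|D\mu|_{h}^{2}\vol_{h} - 2\,\dens([D],[g]).
\end{equation*}
\end{lemma}

\begin{proof}
Write $D\mu = \mu_{1}dz + \mu_{2}d\bar{z}$, $\sigma = \mu_{2} + \mu\mu_{1}$, and $\nu = \tfrac{i}{2}dz\wedge d\bar{z}$. For $N = \partial_{\bar{z}} + \mu\partial_{z}$ one has $D_{N}N = \bar{\theta}(N)N + \sigma\partial_{z}$. Moreover
\begin{equation*}
g(N,\partial_{z}) = \tfrac{1}{2}(1-|\mu|^{2}), \qquad g(N,\bar{N}) = \tfrac{1}{2}(1-|\mu|^{2})^{2}, \qquad \vol_{g} = (1-|\mu|^{2})\nu.
\end{equation*}
By \eqref{nullformula}, $\dens([D],[g]) = 4|\sigma|^{2}(1-|\mu|^{2})^{-3}\nu \geq 4|\sigma|^{2}\nu$. If $|\mu| \leq 1/2$, then $|\mu_{2}|^{2} \leq 3|\sigma|^{2} + \tfrac{3}{8}|\mu_{1}|^{2}$, and so
\begin{equation*}
|\mu_{1}|^{2} - |\mu_{2}|^{2} \geq \tfrac{1}{3}(|\mu_{1}|^{2} + |\mu_{2}|^{2}) - 4|\sigma|^{2}.
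\end{equation*}
Multiplying by $2\nu$ gives the claim.
\end{proof}

Suppose that the set $\{|\mu| \leq 1/2\}$ is compact. Then the number of zeros of $\mu$ counted with signs is a well defined integer, $Z(\mu)$. For $\epsilon > 0$ put
\begin{equation}\label{cutoff}
u = \max\Big\{0,\ \log\frac{1/4 + \epsilon^{2}}{|\mu|^{2} + \epsilon^{2}}\Big\}, \qquad \Lambda = \log\frac{1/4 + \epsilon^{2}}{\epsilon^{2}}.
\end{equation}
The function $u$ is Lipschitz, has compact support, and satisfies $0 \leq u \leq \Lambda$. The proof of the next lemma uses a form of the Poincar\'e--Lelong formula.

\begin{lemma}\label{integrallemma}
If $\{|\mu| \leq 1/2\}$ is compact, then
\begin{equation*}
\frac{1}{12}\int_{S}|du|_{h}^{2}\vol_{h} \leq 2\pi Z(\mu)\Lambda + \int_{S}u\,\Omega + \frac{2}{\epsilon^{2}}\int_{\{|\mu| \leq 1/2\}}\dens([D],[g]).
\end{equation*}
\end{lemma}

\begin{proof}
First it is shown that
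\begin{equation}\label{identity}
\int_{\{|\mu| < 1/2\}}\frac{i\,D\mu\wedge\overline{D\mu}}{|\mu|^{2} + \epsilon^{2}} = 2\pi Z(\mu)\Lambda + \int_{S}u\,\Omega.
\end{equation}
Both sides are continuous under $C^{1}$-small perturbations of $\mu$ supported in $\{|\mu| < 1/4\}$, so the zeros of $\mu$ may be assumed non-degenerate. Away from the zeros, $\alpha = \im(D\mu/\mu)$ is a globally defined one-form, equal locally to $d\arg\mu + 2\im\theta$. It satisfies
\begin{equation*}
d\alpha = \Omega, \qquad d|\mu|^{2}\wedge\alpha = i\,D\mu\wedge\overline{D\mu}.
\end{equation*}
Apply Stokes' theorem to $u\alpha$ on the complement of small discs about the zeros, and let their radii tend to zero. Since $u = \Lambda$ at each zero, the result is $\int du\wedge\alpha + \int u\,\Omega = -2\pi Z(\mu)\Lambda$. Now $du = -d|\mu|^{2}/(|\mu|^{2}+\epsilon^{2})$ where $|\mu| < 1/2$, and $du = 0$ almost everywhere else. This gives \eqref{identity}.

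Because $D$ is unitary, $|du|^{2} \leq 4|D\mu|^{2}/(|\mu|^{2}+\epsilon^{2})$. The lemma follows on estimating the left side of \eqref{identity} from below by Lemma \ref{pointwiselemma}.
\end{proof}

\section{Conical Domains}
\subsection{Flat Model for the Ends}
On the cylinder with coordinates $x \in \rea/2\pi\integer$ and $y \in \rea$ consider, for a constant $\omega > 0$, the projective structure and the metric
\begin{equation}\label{model}
y'' = -\omega^{2}y, \qquad h = y^{-4}(dy^{2} + \omega^{2}y^{2}dx^{2}) \quad (y > 0).
\end{equation}
In terms of $r = 1/y$ the metric is $dr^{2} + \omega^{2}r^{2}dx^{2}$, the flat cone of angle $2\pi\omega$. Its slope is $i\omega y$, which becomes real along the closed geodesic $y = 0$. The following lemma covers both \eqref{model} and its linear perturbations.

\begin{lemma}\label{modellemma}
Let $a$ and $b$ be real functions on $\rea/2\pi\integer$, and let $\eta$ be a periodic solution of
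\begin{equation}\label{riccati}
\eta' + \eta^{2} = a + b\eta
\end{equation}
with $\im\eta > 0$. On $\{y > 0\}$ the projective structure $y'' = ay + by'$ contains a flat Weyl connection of the conformal structure with slope $y\eta(x)$. This connection depends continuously on $\eta$ in the $C^{\infty}$ topology. For $a = -\omega^{2}$, $b = 0$, and $\eta = i\omega$ it is the Levi-Civita connection of the metric in \eqref{model}.
\end{lemma}

\begin{proof}
The function $Y = \exp\int_{0}^{x}\eta$ solves $Y'' = aY + bY'$. On the universal cover of $\{y > 0\}$ put $z = Y(x)/y$. Then
\begin{equation*}
dz = -Yy^{-2}(dy - y\eta\,dx),
\end{equation*}
so $z$ is a local diffeomorphism to $\com$, conformal for the given slope. The Wronskian of $\re Y$ and $\im Y$ is $|Y|^{2}\im\eta \neq 0$, so the real solutions of $y'' = ay + by'$ are the functions $y = \re(cY)$ with $c \in \com$. Their graphs are mapped to the straight lines $\re(cz) = 1$. Hence the pullback by $z$ of the Euclidean connection represents the given projective structure. Translation of $x$ by $2\pi$ multiplies $z$ by a non-zero constant, so this connection descends to the cylinder. The continuity is clear from the formulas. When $\eta = i\omega$ one has $|dz|^{2} = h$.
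\end{proof}

\begin{definition}\label{conicaldefinition}
Let $\p$ be a projective structure on $\Sigma$. A \textbf{conical domain} for $\p$ is a compact, connected, orientable subsurface $P \subset \Sigma$ with non-empty smooth boundary, together with a Riemannian metric $h$ on its interior $P^{\circ}$, such that
\begin{enumerate}
\item $\nabla^{h}$ represents $\p$ on $P^{\circ}$;
\item each boundary circle has a neighborhood in $\Sigma$ with coordinates $(x,y) \in \rea/2\pi\integer\times(-y_{0},y_{0})$ in which $P = \{y \geq 0\}$, and in which $\p$ and $h$ are given by \eqref{model} for some $\omega > 0$.
\end{enumerate}
The domain is \textbf{non-resonant} if $2\omega \notin \integer$ for every boundary circle.
\end{definition}

The neighborhoods in (2) will be called the \textbf{collars}. No condition is placed on the curvature of $h$ outside them.

\subsection{Rigidity of Approximate Solutions}

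\begin{proposition}\label{rigidity}
Let $(P,h)$ be a conical domain for $\p$ with $\chi(P) < 0$, and let $O$ be an open neighborhood of $P$. Let $\p_{n}$ be projective structures and $[g_{n}]$ conformal structures on $O$ such that
\begin{equation*}
\p_{n} \to \p, \qquad \E(\p_{n},[g_{n}];O) \to 0.
\end{equation*}
Suppose either that $P$ is non-resonant or that $\p_{n} = \p$ for all $n$. Then $[g_{n}] \to [h]$ in measure on $P^{\circ}$.
\end{proposition}

\begin{proof}
Orient $P$. The collars may be assumed disjoint and relatively compact in $O$, with coordinates that are positively oriented and extend to slightly larger collars. The constructions below are made in each collar, and for all large $n$.

\smallskip
\emph{Step 1: normalization near the boundary.} Let $y'' = F_{n}(x,y,y')$ be the equation of $\p_{n}$ in a collar. In the non-resonant case the operator $y \mapsto y'' + \omega^{2}y$ is invertible on periodic functions. By the implicit function theorem $\p_{n}$ has a closed geodesic $y = c_{n}(x)$ with $c_{n} \to 0$ in $C^{\infty}$. Pull back $\p_{n}$ and $[g_{n}]$ by the diffeomorphism $(x,y) \mapsto (x, y + \beta(y)c_{n}(x))$, where $\beta$ is a fixed cutoff function equal to $1$ near $0$. These diffeomorphisms tend to the identity in $C^{\infty}$, so this affects neither the hypotheses nor the conclusion. Thus it may be assumed that $F_{n}(x,0,0) = 0$, as is automatic when $\p_{n} = \p$.

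By Taylor's theorem $F_{n} = a_{n}(x)y + b_{n}(x)s + R_{n}(x,y,s)$, where $a_{n} \to -\omega^{2}$ and $b_{n} \to 0$ in $C^{\infty}$, and
\begin{equation}\label{remainder}
|R_{n}(x,y,s)| \leq \kappa_{n}(y^{2} + |s|^{2} + |s|^{3}) \quad \text{for all } s \in \com, \qquad \kappa_{n} \to 0.
\end{equation}
Equation \eqref{riccati} with coefficients $a_{n}$, $b_{n}$ has a periodic solution $\eta_{n}$ with $\eta_{n} \to i\omega$ in $C^{\infty}$. In the non-resonant case this follows from the implicit function theorem, because $v \mapsto v' + 2i\omega v$ is invertible on periodic functions. When $\p_{n} = \p$ take $\eta_{n} = i\omega$.

\smallskip
\emph{Step 2: comparison structures.} Fix $y_{1}$ with $0 < 4y_{1} < y_{0}$, and let $K$ be the compact surface obtained from $P$ by removing the sets $\{0 \leq y < y_{1}\}$. Using a fixed cutoff function, define a metric $h_{n}$ on $P^{\circ}$ that equals $y^{-4}|dy - y\eta_{n}dx|^{2}$ for $0 < y \leq 3y_{1}$, and equals $h$ outside the sets $\{y \leq 4y_{1}\}$. Similarly, define a Weyl connection $D_{n}$ of $[h_{n}]$ that equals the flat connection of Lemma \ref{modellemma} for $0 < y \leq y_{1}$, and equals $\nabla^{h_{n}}$ outside the sets $\{y \leq 2y_{1}\}$. This is possible because the Weyl connections of a fixed conformal structure can be patched.

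Then $h_{n} \to h$ and $D_{n} \to \nabla^{h}$ in $C^{\infty}$ on compact subsets of $P^{\circ}$. The associated two-forms $\Omega_{n}$ are supported in $K$ and are uniformly bounded there.

\smallskip
\emph{Step 3: the number of zeros.} Let $\mu_{n}$ be the Beltrami coefficient of $[g_{n}]$ with respect to $[h_{n}]$. For $0 < y \leq y_{1}$ the bundle $T^{1,0}$ of $[h_{n}]$ is spanned by $e = \partial_{x} + y\bar{\eta}_{n}\partial_{y}$. Let $\zeta_{n}$ be the slope of $[g_{n}]$. In the unit frame $\bar{e} \mapsto e$ of $L$,
\begin{equation}\label{cayley}
\mu_{n} = -\frac{\zeta_{n} - y\eta_{n}}{\zeta_{n} - y\bar{\eta}_{n}}.
\end{equation}
Since $[g_{n}]$ is a conformal structure on all of $O$, the function $\zeta_{n}$ is continuous and non-zero along $y = 0$. Hence, for each fixed $n$, $\mu_{n} \to -1$ uniformly as $y \to 0$. In particular $S_{n} = \{|\mu_{n}| \leq 1/2\}$ is a compact subset of $P^{\circ}$.

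Under the isomorphism $L \simeq (T^{1,0})^{\otimes 2}$ the frame $\bar{e} \mapsto e$ is a positive multiple of $e\otimes e$. So near $\partial P$ the section $\mu_{n}$ is homotopic to $e\otimes e$ through nowhere vanishing sections. The vector field $\re e$ extends to $\partial P$ as the tangent field $\partial_{x}$. By the Poincar\'e--Hopf theorem any extension of it over $P$ has $\chi(P)$ zeros, counted with signs. Therefore
\begin{equation}\label{degree}
Z(\mu_{n}) = 2\chi(P).
\end{equation}

\smallskip
\emph{Step 4: the energy for the comparison structures.} It is claimed that
\begin{equation}\label{smallenergy}
\int_{S_{n}}\dens([D_{n}],[g_{n}]) \to 0.
\end{equation}
In any chart let $F_{n}$ and $G_{n}$ be the cubics of $\p_{n}$ and $[D_{n}]$. By \eqref{slopeformula},
\begin{equation}\label{triangle}
\dens([D_{n}],[g_{n}]) \leq 2\,\dens(\p_{n},[g_{n}]) + \frac{|(F_{n}-G_{n})(x,y,\zeta_{n})|^{2}}{2(\im\zeta_{n})^{3}}\,dx\,dy.
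\end{equation}
The integral of the first term on the right tends to zero by hypothesis.

To estimate the second, cover $K$ by finitely many compact sets, each contained in a chart of $P^{\circ}$. On the intersections of these sets with $S_{n}$ the slopes $\zeta_{n}$ lie in a fixed compact subset of the upper half plane. Both $\p_{n}$ and $[D_{n}]$ converge there to $\p$, so the second term tends to zero uniformly on $S_{n}\cap K$.

On $S_{n}\cap\{0 < y \leq y_{1}\}$, formula \eqref{cayley} and the convergence $\eta_{n} \to i\omega$ show that $\zeta_{n}/y$ lies in a fixed compact subset of the upper half plane. There $F_{n} - G_{n} = R_{n}$. By \eqref{remainder} the second term in \eqref{triangle} is at most $C\kappa_{n}^{2}\,y\,dx\,dy$, with $C$ independent of $n$. This proves \eqref{smallenergy}.

\smallskip
\emph{Step 5: conclusion.} Choose $\epsilon_{n} > 0$ tending to zero such that the integral in \eqref{smallenergy} is at most $\epsilon_{n}^{2}$. Define $u_{n}$ and $\Lambda_{n}$ by \eqref{cutoff}, and put $w_{n} = u_{n}/\Lambda_{n}$. Then $0 \leq w_{n} \leq 1$ and $\Lambda_{n} \to \infty$. Lemma \ref{integrallemma} and \eqref{degree} give
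\begin{equation}\label{maininequality}
\frac{\Lambda_{n}}{12}\int_{P^{\circ}}|dw_{n}|_{h_{n}}^{2}\vol_{h_{n}} + 4\pi|\chi(P)| \leq \int_{K}w_{n}\Omega_{n} + \frac{2}{\Lambda_{n}}.
\end{equation}
The right side is bounded, so the Dirichlet integrals of the $w_{n}$ tend to zero.

Let $K' \subset P^{\circ}$ be any compact connected subsurface with smooth boundary that contains $K$, and let $m_{n} \in [0,1]$ be the mean of $w_{n}$ over $K'$. The metrics $h_{n}$ converge on $K'$, so the Poincar\'e inequality shows that $w_{n} - m_{n} \to 0$ in $L^{2}(K')$. Substituting this in \eqref{maininequality} gives
\begin{equation*}
4\pi|\chi(P)| \leq m_{n}\int_{K}\Omega_{n} + o(1).
\end{equation*}
Since $\chi(P) \neq 0$, it follows that $\liminf m_{n} > 0$. Hence $u_{n} = \Lambda_{n}w_{n} \to \infty$ in measure on $K'$. Wherever $u_{n} > 0$ one has $|\mu_{n}|^{2} \leq (1/4 + \epsilon_{n}^{2})\exp(-u_{n})$, so $\mu_{n} \to 0$ in measure on $K'$. As $[h_{n}] \to [h]$ uniformly on $K'$, and such sets $K'$ exhaust $P^{\circ}$, the proposition follows.
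\end{proof}

\begin{corollary}\label{exactobstruction}
A projective structure that has a conical domain of negative Euler characteristic is not Weyl metrizable.
\end{corollary}

\begin{proof}
Suppose that $[g]$ has zero energy. Proposition \ref{rigidity}, applied to constant sequences, shows that $[g] = [h]$ on $P^{\circ}$. Then in a collar the slope of $[g]$ is $i\omega y$ for $y > 0$. This is impossible, because its imaginary part must remain positive at $y = 0$.
\end{proof}

\section{Projective Structures without Weyl Connections}
\subsection{The Disc}
A single conical domain does not force $\delta(\p) > 0$, as the proof of Theorem \ref{spheretheorem} will show. Two overlapping domains do.

\begin{theorem}\label{disctheorem}
There are a projective structure $\p_{0}$ on an open disc $U$, a closed disc $B \subset U$, a neighborhood $\mathcal{U}$ of $\p_{0}$, and a constant $c > 0$ such that
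\begin{equation*}
\E(\p,[g];B) \geq c
\end{equation*}
for every $\p \in \mathcal{U}$ and every conformal structure $[g]$ on $U$. In particular, no member of $\mathcal{U}$ is Weyl metrizable.
\end{theorem}

\begin{proof}
Let $S^{2} \subset \rea^{3}$ be the unit sphere. Its standard projective structure has the great circles as geodesics. Consider the hemispheres $H_{1} = \{X_{3} \geq 0\}$ and $H_{2} = \{X_{1} \geq 0\}$, and the lune $Q = H_{1}\cap H_{2}$. On the interior of $H_{1}$ write $(X_{1}/X_{3},X_{2}/X_{3}) = (r\cos\phi,r\sin\phi)$. The Euclidean metric $k_{1} = dr^{2} + r^{2}d\phi^{2}$ represents the standard structure there. The functions $\phi$ and $y = 1/r$ extend to coordinates across $\partial H_{1}$, and in them the standard structure is $d^{2}y/d\phi^{2} = -y$.

Put $\omega = 3/4$. Choose a smooth positive periodic function $\rho(\phi)$ that has mean $\omega$ and equals $1$ on a neighborhood of $\{\cos\phi \geq 0\}$. This is possible because $\omega > 1/2$. Define $x \in \rea/2\pi\integer$ by $\omega\,dx = \rho\,d\phi$, and put the model \eqref{model} on a collar of $\partial H_{1}$ with coordinates $(x,y)$. Near $Q$ its projective structure is the standard one and its metric is $k_{1}$.

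Next choose two disjoint closed discs in the interior of $H_{1}\setminus H_{2}$. Give their boundaries collars that also lie in the interior of $H_{1}\setminus H_{2}$, with all three collars disjoint. Put the model \eqref{model} on these two collars, with $\omega = 3/4$ and with $y > 0$ outside the discs. Let $P_{1}$ be $H_{1}$ with the interiors of the two discs removed.

Patch the three conical metrics with $k_{1}$, using cutoff functions supported in the collars. This gives a metric $h_{1}$ on $P_{1}^{\circ}$ that has the form \eqref{model} near each boundary circle and equals $k_{1}$ near $Q$. By Lemma \ref{modellemma}, $[\nabla^{h_{1}}]$ is extended across $\partial P_{1}$ by the model structures on thinner collars. Extend it arbitrarily over the rest of the two discs. The result is a projective structure $\p_{1}$ on a neighborhood of $H_{1}$. It is standard near $Q$, and $(P_{1},h_{1})$ is a non-resonant conical domain for it, with $\chi(P_{1}) = -1$.

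The reflection exchanging $X_{1}$ and $X_{3}$ preserves $Q$ and the standard structure. It carries $\p_{1}$, $P_{1}$, $h_{1}$, and $k_{1}$ to corresponding objects $\p_{2}$, $P_{2}$, $h_{2}$, and $k_{2}$ for $H_{2}$. Both $\p_{1}$ and $\p_{2}$ are standard near $H_{1}\cap H_{2}$, so their restrictions to small enough neighborhoods of $H_{1}$ and $H_{2}$ fit together. They define a projective structure $\p_{0}$ on an open disc $U$ containing the topological disc $H_{1}\cup H_{2}$. Let $B \subset U$ be a closed disc containing $H_{1}\cup H_{2}$ in its interior.

If the theorem failed for $\p_{0}$ and $B$, there would be sequences $\p_{n} \to \p_{0}$ and $[g_{n}]$ with $\E(\p_{n},[g_{n}];B) \to 0$. By Proposition \ref{rigidity}, applied to $P_{1}$ and to $P_{2}$, the sequence $[g_{n}]$ would converge in measure on the interior of $Q$ both to $[k_{1}]$ and to $[k_{2}]$. These conformal structures are different. Indeed, the change between the two Euclidean coordinate systems is $(s,t) \mapsto (1/s,t/s)$ for $s > 0$, and it is conformal only at the point $(1,0)$. This contradiction proves the theorem.
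\end{proof}

\begin{corollary}\label{everysurface}
Let $\p$ be a projective structure on any surface $\Sigma$, let $O \subset \Sigma$ be open and non-empty, and let $M > 0$. There is a projective structure $\p'$, equal to $\p$ outside a compact subset of $O$, such that $\delta \geq M$ on a neighborhood of $\p'$.
\end{corollary}

\begin{proof}
After shrinking $\mathcal{U}$, membership in it depends only on the restriction of a structure to some closed disc $B' \subset U$ containing $B$. Embed $m \geq M/c$ disjoint copies of $U$ in $O$. Using a partition of unity, make $\p'$ equal to $\p_{0}$ near each copy of $B'$, and equal to $\p$ outside a compact subset of the copies of $U$. For every structure near $\p'$ and every conformal structure on $\Sigma$, each copy of $B$ contributes at least $c$ to the energy.
\end{proof}

\begin{remark}
Because the set of examples is open, the Weierstrass approximation theorem gives equations \eqref{ode} on $\rea^{2}$ with polynomial coefficients for which \eqref{burgers} has no global solution. For the same reason there are real analytic examples on the sphere.
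\end{remark}

\begin{remark}
The bundle of conformal structures of an oriented projective surface is a complex surface, its twistor space, and the solutions of \eqref{burgers} are its sections with holomorphic image, \cite{Mettler-Weyl}. Theorem \ref{disctheorem} shows that even over a disc there may be no such section. The geodesics of Weyl connections are also the trajectories of Gaussian thermostats, by M. Wojtkowski, \cite{Wojtkowski}. So the geodesics of the structures above are not the trajectories of a Gaussian thermostat for any metric and any external field.
\end{remark}

\subsection{The Sphere}
Let $\mathcal{W}$ be the set of Weyl metrizable projective structures on $S^{2}$. The openness in (1) below rests on the same vanishing theorem as the deformation theory of \cite{Mettler-rigidity}, and (4) rests on the Euler--Lagrange equation studied in \cite{Mettler-extremal}. Their short proofs are included.

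\begin{theorem}\label{spheretheorem}
The following hold for projective structures on $S^{2}$.
\begin{enumerate}
\item $\mathcal{W}$ is open and non-empty.
\item $\mathcal{W}$ is not dense. For every $M > 0$ the set $\{\delta \geq M\}$ has non-empty interior.
\item $\mathcal{W}$ is not closed. There are Riemannian metrics $g_{\epsilon}$ such that $[\nabla^{g_{\epsilon}}]$ converges, as $\epsilon \to 0$, to a structure $\p \notin \mathcal{W}$ with $\delta(\p) = 0$.
\item A structure not in $\mathcal{W}$ has no extremal conformal structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The standard structure belongs to $\mathcal{W}$. Let $D \in \p$ be a Weyl connection of $[h]$. By the computation in Lemma \ref{pointwiselemma}, the equation $A = 0$ for a structure $\p'$ and a Beltrami coefficient $\mu$ has the local form $\mu_{2} + \mu\mu_{1} = q(\mu)$. Here $q$ is a cubic polynomial whose coefficients are linear in $\p' - \p$. This is an equation in sections of $\Lambda^{0,1}\otimes L$, and its linearization in $\mu$ at $(\p,0)$ is the Cauchy--Riemann operator $D^{0,1}$. Since $L$ has degree $4$ and $H^{1}(\com P^{1},\mathcal{O}(4)) = 0$, this operator is surjective. The implicit function theorem in H\"older spaces gives a small solution $\mu$ for every $\p'$ near $\p$. It is smooth by elliptic regularity.

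(2) This is a special case of Corollary \ref{everysurface}.

(3) Embed in $S^{2}$ three disjoint copies of the cap $\{X_{3} \leq 1/2\}$ of the unit sphere. Let $P$ be the complement of the three copies of $\{X_{3} < 0\}$. Choose a metric $h$ on $P^{\circ}$ that equals the Euclidean metric $k_{1}$ of the proof of Theorem \ref{disctheorem} on each copy of $\{0 < X_{3} < 1/3\}$. Let $\p$ equal $[\nabla^{h}]$ on $P^{\circ}$, and the standard structure on each copy of $\{X_{3} < 1/3\}$. Then $(P,h)$ is a conical domain with $\omega = 1$ at each boundary circle and $\chi(P) = -1$. By Corollary \ref{exactobstruction}, $\p \notin \mathcal{W}$.

Let $k^{\epsilon}$ be $\epsilon^{-2}$ times the pullback of the round metric by the map of the sphere induced by $(X_{1},X_{2},X_{3}) \mapsto (\epsilon X_{1},\epsilon X_{2},X_{3})$. Its geodesics are the great circles. In the coordinates $\xi = (X_{1}/X_{3},X_{2}/X_{3})$,
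\begin{equation*}
k^{\epsilon} = \frac{(1+\epsilon^{2}|\xi|^{2})|d\xi|^{2} - \epsilon^{2}(\xi\cdot d\xi)^{2}}{(1+\epsilon^{2}|\xi|^{2})^{2}},
\end{equation*}
so $k^{\epsilon} \to k_{1}$ in $C^{\infty}$ on compact subsets of $\{X_{3} > 0\}$. Using a fixed cutoff function, define a metric $g_{\epsilon}$ on $S^{2}$ that equals $k^{\epsilon}$ on each copy of $\{X_{3} \leq 1/5\}$, and equals $h$ outside the copies of $\{X_{3} \leq 1/4\}$. Outside the three annuli $\{1/5 \leq X_{3} \leq 1/4\}$ the connection $\nabla^{g_{\epsilon}}$ represents $\p$. On these annuli $g_{\epsilon} \to h$ in $C^{\infty}$. Hence $[\nabla^{g_{\epsilon}}] \to \p$ and $\E(\p,[g_{\epsilon}]) \to 0$.

(4) Let $[g]$ be extremal for $\p$. In a chart put $W = \bar{\tau}/(\im\zeta)^{3}$, and vary $\zeta$ in the direction of a compactly supported complex function $v$. By \eqref{slopeformula},
\begin{equation*}
\int\Big(2\re\big[W\big(v_{x} + \zeta v_{y} + (\zeta_{y} - F_{s}(x,y,\zeta))v\big)\big] - \frac{3|\tau|^{2}}{(\im\zeta)^{4}}\im v\Big)dx\,dy = 0.
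\end{equation*}
Integration by parts shows that locally $|W_{x} + \zeta W_{y}| \leq C|W|$. The vector field $N = \partial_{x} + \zeta\partial_{y}$ spans $T^{0,1}$ for $[g]$. By the Carleman similarity principle (see Section 2.3 of \cite{McDuff-Salamon}), a smooth function satisfying such an inequality is locally the product of a holomorphic function and a nowhere vanishing continuous function.

Up to a nowhere vanishing factor, $W$ equals $g(\bar{N},A(\bar{N},\bar{N}))$. So $W$ represents locally the $(3,0)$ part of $g(A(\cdot,\cdot),\cdot)$, which is a section of the cube of the canonical bundle of $[g]$. This section either vanishes identically or has only isolated zeros, all of positive index. The bundle has degree $-6$, so the section vanishes identically. Thus $A = 0$ and $\p \in \mathcal{W}$.
\end{proof}

\begin{remark}
The Euler--Lagrange equation is local, so an extremal conformal structure on $\rea P^{2}$ lifts to an extremal one on $S^{2}$, and by the proof of (4) it has zero energy. With Corollary \ref{everysurface} this gives a non-empty open set of projective structures on $\rea P^{2}$ that have neither a Weyl connection nor an extremal conformal structure.
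\end{remark}

\end{document}
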